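\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\fil}{fil}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\Z}{\mathbb Z}
\newcommand{\oM}{\overline M}
\newcommand{\oS}{\overline S}

\begin{document}
\title[Exact congruences for the smallest parts function of $\omega(q)$]{Exact prime power congruences for the smallest parts function associated with $\omega(q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F33, 11P83; Secondary 11F37}
\keywords{smallest parts functions; congruences modulo prime powers; theta cycles; canonical subgroup}

\begin{abstract}
Wang and Yang proved that the coefficients $c(n)$ of $(2E_2(2\tau)-E_2(\tau))/\eta(2\tau)$ are divisible by $5^k$ when $12n\equiv1\pmod{5^k}$. For every prime $\ell\ge5$ we show that, when $12n\equiv 1\pmod{\ell^k}$, they are congruent to the coefficients of a weight 2 cusp form divided by $\eta(2\tau)$. The exact modulus is $\ell^k$ for $\ell=7,11$. For every $\ell\ge13$ it is less than $\ell^{3k/4+2}$, and it equals $\ell^{\lceil k/2\rceil}$ if one fixed form of weight $5/2$ is ordinary at $\ell$. Thus $5$, $7$ and $11$ are the only primes at which the Wang--Yang modulus is reached. We deduce exact moduli for $\spt_{C5}(n)$, and for $\spt_\omega(n)$ with $n$ odd, on the residue classes modulo powers of $\ell$.
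\end{abstract}
\maketitle

\section{Introduction}
Let $p(n)$ count the partitions of $n$, so that
\[
\sum_{n=0}^\infty p(n)q^n=\frac1{(q;q)_\infty},\qquad (a;q)_\infty:=\prod_{n=0}^\infty(1-aq^n).
\]
Ramanujan's congruences for $p(n)$ concern the primes $5$, $7$ and $11$, and Ahlgren and Boylan \cite{AB} proved that no other prime has a congruence of the same shape. Andrews \cite{An} found congruences for the number $\spt(n)$ of smallest parts in the partitions of $n$. They were extended to prime powers by Garvan \cite{Ga} and by Ahlgren, Bringmann and Lovejoy \cite{ABL}.

Andrews, Dixit and Yee \cite{ADY} related the mock theta function $\omega(q)$ to the partitions whose odd parts are less than twice the smallest part. The number of smallest parts in these partitions of $n$ is written $\spt_\omega(n)$. A companion function $\spt_{C5}(n)$ is due to Garvan and Jennings-Shaffer \cite{GJ}.

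Let $q=e^{2\pi i\tau}$, let $E_2(\tau)=1-24\sum_{n\ge1}nq^n/(1-q^n)$, and define
\[
\sum_{n=0}^\infty c(n)q^n:=\frac{2E_2(2\tau)-E_2(\tau)}{(q^2;q^2)_\infty}.
\]
L.~Wang and Y.~Yang \cite{WY} showed that
\begin{equation}\label{rel}
24\spt_{C5}(n)=c(n)+(12n-1)p(n/2),\qquad 24\spt_\omega(2n+1)=c(2n+1),
\end{equation}
where $p(n/2)=0$ for odd $n$. Their main theorem states that
\begin{equation}\label{WY}
c(n)\equiv0\pmod{5^k}\qquad\text{if }12n\equiv1\pmod{5^k}.
\end{equation}
Smoot \cite{Sm} gave a second proof.

Other primes were considered by Mao \cite{Mao} and by W.~Wang. Let $\ell\ge5$ be prime and put $\epsilon=\leg3\ell$. By \cite[Corollary 4]{W1},
\begin{equation}\label{two}
c\Big(\ell^2n-\frac{\ell^2-1}{12}\Big)\equiv\epsilon\,c(n)\pmod{\ell^{\lceil k/2\rceil}}\qquad\text{if }12n\equiv1\pmod{\ell^k},
\end{equation}
and $\ell^k\mid c(n)$ if $1-12n=\ell^{2k}u$ with $\leg u\ell=1$. In the opposite direction, \cite[Corollary 1.2]{W2} and \eqref{rel} give, for $\ell\ge7$:
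\begin{equation}\label{simple}
\text{every class modulo $\ell$ contains an odd $n$ with }\ell\nmid c(n).
\end{equation}

The exponent in \eqref{two} is only half of that in \eqref{WY}. Our aim is to find the true exponent. We first place \eqref{WY} in a statement about all primes.

\begin{theorem}\label{thm1}
Let $\ell\ge5$ be prime. The $\ell$-adic limits
\[
b_\ell(n):=\lim_{k\to\infty}\epsilon^kc\Big(\ell^{2k}n-\frac{\ell^{2k}-1}{12}\Big)
\]
exist, and they vanish when $1-12n$ is a square in $\mathbb Q_\ell$. The series $f_\ell:=(q^2;q^2)_\infty\sum b_\ell(n)q^n$ is a cusp form of weight $2$ on $\Gamma_0(2\ell)$ with coefficients in $\Z_\ell$. If $12n\equiv1\pmod{\ell^k}$, then
\begin{equation}\label{main}
c(n)\equiv b_\ell(n)\quad
\begin{cases}\pmod{\ell^k}&\text{for }\ell=5,7,11,\\ \pmod{\ell^{\lceil k/2\rceil}}&\text{for }\ell\ge13.\end{cases}
\end{equation}
We have $f_5=0$, and there are units $u_\ell\in\Z_\ell^\times$ such that
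\begin{align*}
f_7&=u_7\,\eta(\tau)\eta(2\tau)\eta(7\tau)\eta(14\tau),\\
f_{11}&=u_{11}\big(3\eta(\tau)^2\eta(11\tau)^2+4\eta(2\tau)^2\eta(22\tau)^2\big),
\end{align*}
where $\eta(\tau)=q^{1/24}(q;q)_\infty$.
\end{theorem}

The case $\ell=5$ is \eqref{WY}. Let $\ell^{e_\ell(k)}$ be the largest power of $\ell$ that divides $c(n)-b_\ell(n)$ for all $n$ with $12n\equiv1\pmod{\ell^k}$. By telescoping, this is also the largest power of $\ell$ that can serve as the modulus in \eqref{two}. Let $\alpha_\ell$ be the coefficient of $q^{\ell^2/12}$ in the weight $5/2$ cusp form
\[
P:=\eta(2\tau)\big(2E_2(2\tau)-E_2(\tau)\big).
\]
For instance, $\alpha_{13}=-23$, $\alpha_{17}=-1$, $\alpha_{19}=119$ and $\alpha_{23}=49$. We say that $P$ is ordinary at $\ell$ if $\ell\nmid\alpha_\ell$. Our main result is the following.

\begin{theorem}\label{thm2}
Let $k\ge1$.
\begin{enumerate}
\item[(i)] If $\ell=7$ or $11$, then $e_\ell(k)=k$.
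\item[(ii)] For every prime $\ell\ge13$, we have $e_\ell(1)=e_\ell(2)=1$ and $e_\ell(k)<\frac34k+2$.
\item[(iii)] If $\ell\ge13$ and $\ell\nmid\alpha_\ell$, then $e_\ell(k)=\lceil k/2\rceil$.
\end{enumerate}
\end{theorem}

Hence the modulus $\ell^k$ holds for all $k$ precisely when $\ell\in\{5,7,11\}$. At every larger prime it fails even if a bounded power of $\ell$ is given up. We can also treat all the other residue classes.

\begin{theorem}\label{thm3}
Let $\ell\ge7$ be prime, $j\ge1$ and $b\in\Z$. If $1-12b=\ell^{2k}u$ with $2k<j$ and $\leg u\ell=1$, put $m=2k$ for $\ell=7,11$ and $m=k$ for $\ell\ge13$. In all other cases put $m=0$. Then for $n\equiv b\pmod{\ell^j}$,
\[
c(n)\equiv\spt_{C5}(n)\equiv0\pmod{\ell^m},\qquad \spt_\omega(n)\equiv0\pmod{\ell^m}\ \text{ if $n$ is odd}.
\]
None of these congruences holds modulo $\ell^{m+1}$, except possibly when $\ell\ge13$, $\ell\mid\alpha_\ell$ and $m\ge2$.
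\end{theorem}

For example, the following congruences hold for all $k,n\ge0$, and their exponents are exact:
\begin{align*}
\spt_\omega\Big(2\cdot7^{2k+1}n+\frac{59\cdot7^{2k}+1}{12}\Big)&\equiv0\pmod{7^{2k}},\\
\spt_\omega\Big(2\cdot11^{2k+1}n+\frac{35\cdot11^{2k}+1}{12}\Big)&\equiv0\pmod{11^{2k}}.
\end{align*}
We expect that Theorem \ref{thm2}(iii) holds without the condition $\ell\nmid\alpha_\ell$, but for the excluded primes we can prove only (ii). We do not study the exact modulus at $5$.

The closest earlier work is that of W.~Wang. The existence and vanishing of the limits, and the second line of \eqref{main}, follow from \cite{W1}. In \cite[Theorem C]{W3} he obtains recurrences for the $U_\ell$-iterates of general weakly holomorphic forms. Combined with a dimension count and \eqref{two}, that theorem also yields the first line of \eqref{main}. Our direct proof uses the canonical subgroup, as his does; the approach goes back to Calegari (see the appendix of \cite{FKO}). Limits like $b_\ell(n)$ were studied for traces of singular moduli by Guerzhoy \cite{Gu}.

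What is new here is the identification of $f_\ell$ and, above all, the upper bounds in Theorems \ref{thm2} and \ref{thm3}. The optimality criteria of \cite{W3} have to be checked one prime at a time, whereas our argument is uniform in $\ell$ and $k$. It uses Zagier duality \cite{Za} and theta cycles as in \cite{AB}. A companion of weight $5/2$ also occurs in \cite[Lemma 2.3]{W2}. The main additional tool is Lemma \ref{lem-second}, which describes $U_\ell$ modulo $\ell^2$.

Section \ref{sec2} sets up the spaces of forms and estimates the operator $U_\ell$. The three theorems are proved in Section \ref{sec3}. Two identities that are used along the way are derived in the Appendix.

\section{Preliminaries}\label{sec2}
Fix a prime $\ell\ge5$ and a field isomorphism $\mathbb C\cong\mathbb C_\ell$. Let $v$ be the valuation with $v(\ell)=1$. Put $z=2\tau$, so that $q=e^{\pi iz}$. From now on matrices act on $z$, and $\eta$, $\Delta=\eta^{24}$ and the Eisenstein series $E_k$ are evaluated at $z$ unless another argument is shown.

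For $G=\sum_N a(G,N)q^{N/12}$ we call $N$ an \emph{index}. We call $G$ \emph{cuspidal} if only positive indices occur, and \emph{integral} if its coefficients lie in $\Z_\ell$. A bar denotes reduction modulo $\ell$. We put $VG=G(\ell z)$ and
\[
UG=\sum a(G,\ell N)q^{N/12}=\frac1\ell\sum_{i=0}^{\ell-1}G\Big(\frac{z+24i}\ell\Big).
\]
The operators $\Theta$ and $\chi$ multiply $a(G,N)$ by $N/24$ and by $\leg N\ell$, respectively.

For odd $M$, the group $\Gamma_0(M)$ acts on the forms for $\Gamma_0(M)\cap\Gamma(2)$ through $\mathrm{SL}_2(\Z/2\Z)=S_3$. For even $k$, let $\mathcal M_k(M)$ consist of the weakly holomorphic forms $f$ of weight $k$ on $\Gamma_0(M)\cap\Gamma^0(2)$, with coefficients in $\mathbb Q_\ell$, whose trace to $\Gamma_0(M)$ is zero. The conjugates of such an $f$ are
\begin{equation}\label{conj}
f(q),\qquad f(-q),\qquad -f(q)-f(-q).
\end{equation}
Examples with $M=1$ are
\begin{align*}
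L&:=2E_2(z)-E_2(z/2)=1+24q+24q^2+\cdots,\\
K&:=2E_4-L^2=1-48q-144q^2-\cdots.
\end{align*}

Every $w\in\frac12+\Z$ is uniquely $k+r/2$ with $k$ even and $r=\pm1$. A \emph{level one form} of weight $w$ is $\eta^rf$ with $f\in\mathcal M_k(1)$. Thus $P=\eta L$ and
\[
F:=L/\eta=\sum c(n)q^{(12n-1)/12}
\]
are level one forms. A \emph{level $\ell$ form} of weight $w$ is $\eta^rf$ (\emph{even type}) or $\eta(\ell z)^rf$ (\emph{odd type}), with $f\in\mathcal M_k(\ell)$. The operator $U$ interchanges the two types. Indeed,
\[
U\big(\eta(\ell z)^rf\big)=\eta^rUf,\qquad U(\eta^rf)=\eta(\ell z)^r\,U\big(f\,\eta^r/\eta(\ell^2z)^r\big).
\]
Here $\eta/\eta(\ell^2z)$ is a modular function on $\Gamma_0(\ell^2)$, and $U$ commutes with $S_3$ because its matrices are the identity modulo $2$.

We recall the theory of forms modulo $\ell$ from \cite{Ka3,Se2}. For $r\in\{\pm1,\pm\ell\}$, let $\oM_w(r)$ be the space of reductions of $\eta^rf$ with $f\in\mathcal M_{w-r/2}(1)$ integral. It depends only on $r$ modulo $24$. Let $\oS_w(r)$ be its cuspidal subspace.

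Let $A$ and $B$ be the classes of $E_{\ell-1}$ and $E_{\ell+1}$ in the graded ring of weakly holomorphic forms on $\Gamma(2)$ over $\mathbb F_\ell$. Their expansions are $1$ and $\bar E_2$. The zeros of $A$ are simple and are the supersingular points, and $B$ is invertible modulo $A$. Write $[X]_w$, or just $[X]$, for the class modulo $A$ of $X\in\oM_w(r)$. It vanishes if and only if $X\in\oM_{w-\ell+1}(r)$. The least weight of $X$ is its filtration $\fil X$, and $\fil X^\ell=\ell\fil X$. We have
\begin{equation}\label{theta}
\Theta X\in\oM_{w+\ell+1}(r),\qquad[\Theta X]=\frac w{12}B[X].
\end{equation}
So $\Theta$ raises the filtration by exactly $\ell+1$ unless $\fil X\equiv0\pmod\ell$. Congruences modulo $\ell$ between weights are read in $\Z[1/2]$. The sign $\sim$ means equality up to a factor in $\mathbb F_\ell^\times$.

Serre's trace argument \cite[\S3]{Se2} commutes with $S_3$. It shows that an integral level $\ell$ form of weight $w$ reduces into $\oM_{w+i(\ell-1)}(r)$ with $i\in\Z$ if its type is even, and into $\oM_{w+i(\ell-1)}(r\ell)$ with $i\in\frac12+\Z$ if its type is odd. In particular, on forms modulo $\ell$ the operator $U$ replaces $r$ by $r\ell$ and shifts the weight by $(\ell-1)/2$ modulo $\ell-1$.

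\begin{lemma}\label{lem-val}
The least index of a nonzero element of $\oM_w(r)$ is at most $2w-4$. For each positive $N\equiv-1\pmod{12}$ there is an integral level one form $G_N$ of weight $1/2$ such that $G_N-q^{-N/12}$ is cuspidal.
\end{lemma}
\begin{proof}
Let the element be $\eta^rf$, where $f$ has weight $k$ and order $m$ in $q$. By \eqref{conj}, $f/\eta^{12m}$ is holomorphic at all cusps of $\Gamma(2)$. It is not constant, because the elements of order $3$ in $S_3$ fix $\eta^{12}$ but not $f$. So $k-6m\ge2$, which gives $r+12m\le2w-4$.

For the second claim, multiply
\begin{equation}\label{h1}
h_1:=\frac{E_4(LE_6-KE_4)}{72\Delta}=q^{-1}-8+\cdots\qquad\text{and}\qquad\frac{LE_4E_6}\Delta=q^{-2}+\cdots
\end{equation}
by $\eta$ and by powers of $E_4^3/\Delta$, and take linear combinations.
\end{proof}

\begin{lemma}\label{lem-fil}
Let $X\in\oM_w(r)$.
\begin{enumerate}
\item[(i)] We have $\fil UX\le w':=\ell+(w-1)/\ell$. If $w\equiv1\pmod\ell$, then $[UX]_{w'}^\ell\sim B^{\ell-1}[X]_w$.
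\item[(ii)] Suppose that $\fil X=w_0+i(\ell-1)$, where $w_0\le\ell/2+1$ and $i$ is an integer with $1\le i\le\ell/2+w_0-1$. Then $\fil\Theta^nX=\fil X+n(\ell+1)$ for $n=\ell/2+1-w_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from \eqref{theta} and $(UX)^\ell=X-\Theta^{\ell-1}X$. In (ii), for $0\le j<n$ the odd integer $2(w_0-i+j)$ lies strictly between $-\ell$ and $\ell$. Hence $\fil X+j(\ell+1)\not\equiv0\pmod\ell$.
\end{proof}

The next lemma is a version of Radu's principle \cite{Ra} that congruences extend to square classes.

\begin{lemma}\label{lem-sq}
Let $X\in\oM_w(r)$, $N_0\equiv r\pmod{12}$ and $\ell\nmid N_0$. If $a(X,N)=0$ for all $N\equiv N_0\pmod{24\ell^j}$, then $a(X,N)=0$ whenever $\leg N\ell=\leg{N_0}\ell$.
\end{lemma}
\begin{proof}
Lift $X$ to $\eta^rf$. The indices $N\equiv N_0\pmod{24}$ give $\eta^rf^*$, where $f^*$ is the even or the odd part of $f$, a form on $\Gamma(2)$. The polynomial $\binom{x-N_0-1}{\ell^j-1}=\sum\psi_ix^i$ is congruent modulo $\ell$ to the indicator function of $N_0+\ell^j\Z_\ell$. For large $M$, the series
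\[
\phi_i=\Delta^M\eta^{-r}(24\Theta)^i(\eta^rf^*)
\]
are quasimodular, hence $\ell$-adic modular forms, of weights $k+2i$ for a fixed $k$. By hypothesis $\ell^{-1}\sum\psi_i\phi_i$ is integral.

Katz \cite[\S1]{Ka2} proved that if a sum of forms of various weights is integral, then it stays integral when the term of weight $\kappa$ is multiplied by $u^\kappa$, where $u\in\Z_\ell^\times$. By approximating $E_2$, this applies to the $\phi_i$. It gives $a(X,N)=0$ whenever $N\equiv N_0\pmod{24}$ and $u^2N\equiv N_0\pmod{\ell^j}$.

Since $\chi\sim\Theta^{(\ell-1)/2}$ modulo $\ell$, the series $\chi^2X+\leg{N_0}\ell\chi X$ is an element $\eta^rg$ of some $\oM_{w'}(r)$. We have shown that $g(-q)=\pm g(q)$. By \eqref{conj}, either $g$ is $S_3$-invariant or one of its conjugates is zero. In both cases $g=0$.
\end{proof}

We now bound the filtration of forms that have been divided by powers of $\ell$. If $\mathcal E_z=\mathbb C/(\Z+z\Z)$ has good reduction, let $h(z)\in[0,1]$ be the truncated valuation of its Hasse invariant. Put $h_0=\ell/(\ell+1)$. Call such a point $z$ \emph{canonical} if $h(z)<h_0$ and $\langle1/\ell\rangle$ is the canonical subgroup of $\mathcal E_z$. In that case the points $z_i=(z+24i)/\ell$ are canonical and $h(z_i)=h(z)/\ell$; see \cite[Chapter 3]{Ka1} and \cite[Theorem 3.3]{Bu}.

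For a level $\ell$ form $G$ of weight $w$, let $s(G)$ be the least $s\ge0$ such that
\[
v\big(G(z)/\eta(z)^{2w}\big)\ge-sh_0\quad\text{at all canonical points}.
\]
It is finite, because $G^{24}/\Delta^{2w}$ is integral over $\mathbb C[E_4^3/\Delta]$. It is zero for integral level one forms. Directly from the definition,
\begin{equation}\label{s-easy}
s(G+G')\le\max\{s(G),s(G')\},\qquad s(G/\ell)\le s(G)+1+\frac1\ell .
\end{equation}

\begin{lemma}\label{lem-s}
If $G$ is an integral level $\ell$ form of weight $w>0$, then
\[
\fil\bar G\le w+(\ell-1)s(G),\qquad s(UG)\le1+\frac{s(G)+1}\ell.
\]
\end{lemma}
\begin{proof}
Put $s=s(G)$ and $g=G^{24}/\Delta^{2w}$. Through the canonical subgroup, $g$ is a rigid analytic function on the part of the Legendre $\lambda$-line with good reduction and $h<h_0$. By the $q$-expansion principle \cite{Ka1}, $g$ is integral on the ordinary locus. If $\fil\bar G=w+i(\ell-1)$, its reduction is $\bar G^{24}/(\Delta^{2w}A^{24i})$. This has order $-24i$ at some supersingular point.

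The rest of the region consists of annuli $0<v(x)<h_0$, one for each supersingular point, on which $h=v(x)$. On such an annulus write $g=\sum_{n\in\Z}\gamma_nx^n$. Then $\sum\bar\gamma_nx^n$ is the expansion of the reduction, and
\[
v(\gamma_n)\ge0,\qquad v(\gamma_n)+nh_0\ge-24sh_0.
\]
So $\bar\gamma_n=0$ for $n<-24s$, which proves the first bound.

Interpolating between the two inequalities gives $v(G(z)/\eta(z)^{2w})\ge-sh(z)$ at every canonical point. Now
\[
\frac{UG(z)}{\eta(z)^{2w}}=\frac1\ell\sum_i\frac{G(z_i)}{\eta(z_i)^{2w}}\Big(\frac{\eta(z_i)}{\eta(z)}\Big)^{2w},
\]
and it is classical that $\Delta(z_i)/\Delta(z)$ is integral over $\Z[E_4^3/\Delta]$. The left side therefore has valuation at least $-1-sh_0/\ell$.
\end{proof}

The definition of $s$ and the bound for $s(UG)$ apply equally to
\[
E:=E_2(z)-\ell E_2(\ell z)\in M_2(\Gamma_0(\ell)).
\]
Iterating that bound shows that an integral form with $U^2G=\pm G$ satisfies
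\begin{equation}\label{s-eigen}
s(G)\le\frac{\ell+1}{\ell-1}.
\end{equation}
In particular this holds for $G=E$.

The last lemma of this section is a Hecke relation of the kind used in \cite{ABL,W1}, together with Zagier duality.

\begin{lemma}\label{lem-H}
For $k\ge0$ there is an integral level one form $H_k$ of weight $3/2$ such that $H_k-\epsilon^kq^{-\ell^{2k}/12}$ is cuspidal. Let $N\equiv-1\pmod{12}$ with $\ell^2\nmid N$, and put $\delta=\leg{-N}\ell$ and $d_k=\ell^ka(H_k,N)$. Then
\begin{equation}\label{hecke}
\epsilon^ka(F,\ell^{2k}N)=d_k+(1-\delta)\sum_{j<k}d_j.
\end{equation}
If $N>0$, then
\begin{equation}\label{dual}
v\big(a(H_k,N)\big)=v\big(a(G_N,\ell^{2k})\big).
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{lem-trace} with $j=0$, the operator $T=\epsilon U^2+\leg{-1}\ell\chi+\epsilon\ell V^2$ preserves level one forms of weight $3/2$. Define $T_{-1}=0$, $T_0=1$ and $T_{k+1}=TT_k-\ell T_{k-1}$. Put $H_k=\ell^{-k}(T_k-T_{k-1})F$. Induction gives the stated principal part. If $H_k$ were not integral, some multiple would reduce to a nonzero cuspidal form of weight $3/2$, contrary to Lemma \ref{lem-val}.

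For every series $G$, induction also gives
\[
\epsilon^ka(G,\ell^{2k}N)=a\big((T_k-\delta T_{k-1})G,N\big).
\]
Since $a(T_kF,N)=\sum_{j\le k}d_j$, this proves \eqref{hecke}.

Finally, write $H_k=f/\eta$ and $G_N=\eta g$, and mark even and odd parts by $+$ and $-$. By \eqref{conj}, the trace of $fg$ is $6f^+g^++2f^-g^-$. It has weight $2$ on $\mathrm{SL}_2(\Z)$, so its constant term is zero. That term is $6\epsilon^ka(G_N,\ell^{2k})+\kappa\,a(H_k,N)$ with $\kappa\in\{2,6\}$.
\end{proof}

\section{Proofs of the theorems}\label{sec3}

\begin{proof}[Proof of Theorem \ref{thm1}]
By \eqref{hecke}, the series $\epsilon^kU^{2k}F$ converge uniformly to an integral cuspidal series $\Phi=\sum b_\ell(n)q^{(12n-1)/12}$ with $U^2\Phi=\epsilon\Phi$. In the notation of Lemma \ref{lem-H},
\begin{equation}\label{error}
a(\Phi,N)=(1-\delta)\sum_{j\ge0}d_j,\qquad
\epsilon^ka(F-\Phi,\ell^{2k}N)=\delta d_k-(1-\delta)\sum_{j>k}d_j.
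\end{equation}
This gives the vanishing statement, and $U^k(F-\Phi)\equiv0\pmod{\ell^{\lceil k/2\rceil}}$.

Next we show that $\eta\Phi$ is a cusp form. For $n\ge1$ the form $G=U^nF$ is cuspidal. By \eqref{conj} it vanishes at all cusps that are $\Gamma_0(\ell)$-equivalent to $\infty$. Let $\mu_n$ be the least valuation of a coefficient of a nonpositive power of $q$ in $G|_{3/2}\gamma$, for $\gamma\in\mathrm{SL}_2(\Z)$.

Given $\gamma\notin\Gamma_0(\ell)$, write $\left(\begin{smallmatrix}1&24i\\0&\ell\end{smallmatrix}\right)\gamma=\gamma_i\beta_i$ with $\gamma_i\in\mathrm{SL}_2(\Z)$ and $\beta_i$ upper triangular. For all but one $i$ we have $\gamma_i\in\Gamma_0(\ell)$, and these terms contribute only positive powers to $(UG)|\gamma$. The remaining term is a root of unity times $\ell^{1/2}(G|\gamma_i)(\ell z+t)$, with $t\in\Z$. Hence $\mu_{n+1}\ge\mu_n+\frac12$.

Let $\mathcal X$ be the modular curve of $\Gamma_0(\ell)\cap\Gamma(2)$, and let $\Sigma$ be its three cusps above $\infty$. By \eqref{conj}, the expansions of $\xi_k=\epsilon^k\eta\,U^{2k}F\,dz$ at $\Sigma$ converge to formal holomorphic differentials. Let $g$ be a function on $\mathcal X$ with poles only in $\Sigma$. Its expansions at the cusps have bounded denominators, and $\mu_n\to\infty$. So the residues of $g\xi_k$ outside $\Sigma$ tend to zero. By the residue theorem, the limiting differentials pair to zero with every such $g$. By Serre duality they are the expansions of one holomorphic differential on $\mathcal X$.

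The relations \eqref{conj} pass to the limit, so $\eta\Phi$ is a cusp form in $\mathcal M_2(\ell)$. In the variable $\tau$ it is $f_\ell$, and its group is $\Gamma_0(2\ell)$.

The spaces $S_2(\Gamma_0(10))$ and $S_2(\Gamma_0(14))$ have dimensions $0$ and $1$. The space $S_2(\Gamma_0(22))$ is spanned by $g(\tau)$ and $g(2\tau)$, where $g(\tau)=\eta(\tau)^2\eta(11\tau)^2=q-2q^2+\cdots$. Their traces are $-4g(2\tau)$ and $3g(2\tau)$. This determines $f_5$, $f_7$ and $f_{11}$ up to scalars. The scalars $u_7$ and $u_{11}$ are units, because $b_7(3)\equiv c(3)=120\pmod7$ and $b_{11}(1)\equiv c(1)=24\pmod{11}$.

It remains to prove the first line of \eqref{main}. Let $\ell\le11$, and let $D$ be an integral scalar multiple of some $U^k(F-\Phi)$. We claim that
\begin{equation}\label{gain}
s(D)<\frac{\ell+1}2\quad\Longrightarrow\quad UD\equiv0\pmod\ell.
\end{equation}
Lemmas \ref{lem-s} and \ref{lem-fil}(i) give $\fil U\bar D<3\ell/2$. So $U\bar D$ lies in $\oS_{\ell/2+1}(-\ell)$ or in $\oS_{\ell+1/2}(-1)$. By Lemma \ref{lem-val}, these spaces are zero for $\ell=5$ and have dimension at most one for $\ell=7,11$. In the latter cases the same bounds show that they contain $U\bar F=U\bar\Phi$ and $U^2\bar F=\epsilon\bar\Phi$, respectively. No power of $U$ kills these two forms, whereas $U^nD\to0$. This proves \eqref{gain}.

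Put $D_k=\ell^{-k}U^k(F-\Phi)$. We show by induction that $D_k$ is integral and
\begin{equation}\label{sD}
s(D_k)<\frac{2(\ell+1)}{\ell-1}\le\frac{\ell+1}2.
\end{equation}
For $k=0$ this follows from \eqref{s-eigen}. If it holds for $k$, then $D_{k+1}$ is integral by \eqref{gain}. Moreover $s(D_{k+1})\le2+(s(D_k)+2)/\ell$ by Lemma \ref{lem-s} and \eqref{s-easy}, and this preserves \eqref{sD}.
\end{proof}

By \eqref{dual}, upper bounds for $e_\ell(k)$ are a question about weight $1/2$. From now on $\ell\ge7$. Put
\[
\mathcal Y=\oS_{\ell-1/2}(1),\qquad\mathcal Z=\oS_{\ell/2}(\ell),\qquad\mathcal Z'=\oS_{3\ell/2-1}(\ell).
\]
Among the integral cuspidal level $\ell$ forms of weight $1/2$, let $\Lambda_0$ consist of those of even type with $s\le5/3$, and $\Lambda_1$ of those of odd type with $s\le3$. Lemmas \ref{lem-fil}(i) and \ref{lem-s} give
\[
U\mathcal Z'\subset\mathcal Y,\quad U\mathcal Y\subset\mathcal Z,\quad\bar\Lambda_0\subset\mathcal Y,\quad U\Lambda_1\subset\Lambda_0,\quad U\Lambda_0\subset\Lambda_1.
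\]
If $y\in\Lambda_0$ and $Uy\equiv0\pmod\ell$, then also $Uy/\ell\in\Lambda_1$. Finally, for any integral level $\ell$ form $y$ of weight $1/2$ and even type,
\begin{equation}\label{small}
s(y)<3\quad\Longrightarrow\quad U\bar y\in\oM_{\ell/2}(\ell).
\end{equation}
Note that $\frac53+1+\frac1\ell<3$.

\begin{lemma}\label{lem-second}
Let $y\in\Lambda_0$, and suppose that $g=Uy/\ell$ is integral. Then $\bar g\in\mathcal Z'$, the form $\Theta^{(\ell+3)/2}\bar y$ lies in $\oS_{\ell+7/2}(1)$, and
\begin{equation}\label{second}
\big[\Theta^{(\ell+3)/2}\bar y\big]_{\ell+7/2}^{\,\ell}\sim B^{\ell+1}[\bar g]_{3\ell/2-1}.
\end{equation}
If $\bar y\ne0$, then $\bar g\ne0$.
\end{lemma}
\begin{proof}
We first reduce to a level one form. By \eqref{theta} there is $Y_0\in\oM_{-\ell-5/2}(1)$ with $[\Theta^2Y_0]=[\bar y]_{\ell-1/2}$. Lift $\Theta Y_0$ to an integral level one form $Y_1$ of weight $-3/2$, and put
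\[
y_1=\Theta Y_1+\frac\ell8E_2(\ell z)Y_1=\Big(\Theta+\frac18E_2\Big)Y_1-\frac18EY_1.
\]
The first term on the right is a Serre derivative. So $y_1$ is a level $\ell$ form of weight $1/2$ with $s(y_1)\le s(E)\le4/3$. Since $UY_1\equiv0\pmod\ell$,
\[
Uy_1=\ell\Big(\Theta+\frac18E_2\Big)UY_1\equiv0\pmod{\ell^2}.
\]
By the choice of $Y_0$ we can write $y=y_1+G+\ell y_2$, where $G$ is an integral level one form of weight $1/2$, and $y_2$ is integral with $s(y_2)<3$. Then $g_0=UG/\ell$ is integral, and $s(g_0)\le2+2/\ell<5/2$. Hence $\bar g_0\in\oM_{3\ell/2-1}(\ell)$. By \eqref{small}, $\bar g\in\mathcal Z'$ and $[\bar g]=[\bar g_0]$.

The form $X=\Theta^{(\ell+3)/2}\bar y_1=\Theta^{(\ell+5)/2}\bar Y_1$ has weight $\frac92+\frac{\ell+7}2(\ell-1)$, and $\Theta^{(\ell-7)/2}X=\bar Y_1$. Lemma \ref{lem-fil}(ii) with $w_0=9/2$ forces $\fil X\le9/2$. So it suffices to prove the second assertion and \eqref{second} with $G,g_0$ in place of $y,g$, apart from cuspidality, which is clear for $y$.

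Let $Y=\epsilon\chi G+V^2G$. Lemma \ref{lem-trace} with $j=0$ and $j=2$ gives
\[
\bar Y\in\oM_{1/2}(1),\qquad B^2\bar Y+U(B^2\bar g_0)\in\oM_{9/2}(1).
\]
The weight $7\ell/2+1$ of $B^2\bar g_0$ is $1$ modulo $\ell$. By Lemma \ref{lem-fil}(i), $U(B^2\bar g_0)$ has weight $\ell+7/2$ and
\[
[U(B^2\bar g_0)]^\ell\sim B^{\ell+1}[\bar g_0].
\]
It follows that $\bar Y\in\oM_{3/2-\ell}(1)$. In weight $\ell+7/2$ we then have $[\Theta^2\bar Y]\sim B^2[\bar Y]=-[U(B^2\bar g_0)]$. Since $\Theta^2\bar Y\sim\Theta^{(\ell+3)/2}\bar G$, this proves \eqref{second}.

Finally, suppose that $\bar y\ne0$ and $\bar g=0$. Then $\Theta^{(\ell+3)/2}\bar y$ has weight $9/2$. The cuspidal form $X'=\Theta^{\ell-2}\bar y$ satisfies $\Theta X'=\bar y$, so it is nonzero. Its filtration is $-\frac32+i(\ell-1)$ with $1\le i\le(\ell-5)/2$, which is not $0$ modulo $\ell$. Thus $\fil\bar y=\fil X'+\ell+1>\ell-\frac12$, a contradiction.
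\end{proof}

The next two lemmas explain the role of $P$. We also write $P$ for its reduction.

\begin{lemma}\label{lem-P}
Let $g\in\mathcal Z'$ and $0\ne R\in\oS_{\ell/2+2}(\ell)$ satisfy $\Theta R=\Theta^2g$ and $U^2g=0$. Then $UP\sim R$ and $\Theta^{(\ell-3)/2}P\sim Ug$.
\end{lemma}
\begin{proof}
Put $y=Ug\in\mathcal Y$. Then $y^\ell=g-\Theta^{\ell-2}R$, so $[y]^\ell\sim B^{\ell-2}[R]$ by \eqref{theta}. Lemma \ref{lem-val} gives $[R]\ne0$, so $y\ne0$. Taking $\ell$th powers and using Lemma \ref{lem-frob}, we find
\[
[R]^\ell\sim B^{(\ell+1)/2}[y]\sim[\Theta^{(\ell+1)/2}y].
\]
These classes have weight $\frac52+\frac{\ell+5}2(\ell-1)$. Hence for some $\kappa\in\mathbb F_\ell^\times$ the cuspidal form $X=\Theta^{(\ell+1)/2}y+\kappa R^\ell$ has weight $\frac52+\frac{\ell+3}2(\ell-1)$.

Since $Uy=0$, we have $\Theta^{(\ell-3)/2}X=y$. Lemma \ref{lem-fil}(ii) with $w_0=5/2$ now forces $X\in\oS_{5/2}(1)$. By Lemma \ref{lem-val} this space is spanned by $P$. So $X\sim P$, and both claims follow.
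\end{proof}

\begin{lemma}\label{lem-ker}
Suppose that $0\ne g_*\in\mathcal Z$ and $U^2g_*=0$.
\begin{enumerate}
\item[(i)] We have $\ell\mid\alpha_\ell$ and $a(g_*,\ell)\ne0$, and $g_*$ spans the kernel of $U^2$ on $\mathcal Z$.
\item[(ii)] If $g\in\Lambda_1$ and $\bar g\sim g_*$, then $g'=U^2g/\ell$ lies in $\Lambda_1$, and $U^2\bar g'\in\mathcal Z\setminus U^2\mathcal Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By \eqref{theta}, $\Theta$ maps $\mathcal Z$ to $\oS_{\ell/2+2}(\ell)$. It is injective, since an element of its kernel is the $\ell$th power of a cuspidal form of filtration at most $1/2$. Lemma \ref{lem-P} with $R=\Theta g_*$ gives
\[
UP\sim\Theta g_*,\qquad\Theta^{(\ell-3)/2}P\sim Ug_*.
\]
The first relation determines $g_*$ up to a scalar. It also gives $U^2P=0$, so $\ell\mid\alpha_\ell$. The second gives $a(Ug_*,1)\ne0$.

(ii) Apply Lemma \ref{lem-second} to $y=Ug$. Here $\Theta^{(\ell+3)/2}\bar y\sim\Theta P$, so $B[\bar g']\sim[P]^\ell$. Suppose that $U^2\bar g'=U^2x$ with $x\in\mathcal Z$, and put $g''=\bar g'-x$. Then $[\Theta g'']\sim[P]^\ell$ in weight $5\ell/2$. So for some $\kappa\ne0$,
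\[
R:=\Theta g''-\kappa P^\ell\in\oS_{3\ell/2+1}(\ell).
\]
Since $UR=-\kappa P$ has filtration less than $\ell+3/2$, Lemma \ref{lem-fil}(i) gives $[R]=0$. Thus $0\ne R\in\oS_{\ell/2+2}(\ell)$. Lemma \ref{lem-P}, applied to $g''$ and $R$, yields $U^2P\sim UR\sim P$. This contradicts $U^2P=0$.
\end{proof}

Let $\mathcal G$ be the $\Z_\ell$-span of the $G_N$ with $\ell\nmid N$. Then $U\mathcal G\subset\Lambda_1$.

\begin{lemma}\label{lem-onto}
The reduction of $U\mathcal G$ is $\mathcal Z$.
\end{lemma}
\begin{proof}
One inclusion is \eqref{small}. Given $g\in\mathcal Z$, the form $X=g^\ell$ satisfies $UX=g$. Suppose that $X$ is any solution of $UX=g$ in $\oM_w(1)$, where $w=\frac12+i(\ell-1)$ and $i\ge1$.

If $w\equiv1\pmod\ell$, then $[X]=0$ by Lemma \ref{lem-fil}(i), because $\fil g<\ell$. Otherwise \eqref{theta} gives $X_0$ with $[\Theta X_0]=[X]$, and we replace $X$ by $X-\Theta X_0$. In both cases $i$ decreases.

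We arrive at a solution of weight $1/2$. Its negative indices are prime to $\ell$, because $g$ is cuspidal. By Lemma \ref{lem-val} it is the reduction of an element of $\mathcal G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
First let $\ell=7$ or $11$. By Lemma \ref{lem-val}, $\mathcal Z=0$. So $\Psi=U^2/\ell$ maps $\Lambda_0$ to itself. If $y\in\Lambda_0$ and $\bar y=0$, then \eqref{small} applied to $y/\ell$ gives $\Psi y\equiv0\pmod\ell$. Hence $\Psi$ acts on the finite space $\bar\Lambda_0$.

We claim that this action is injective. By Lemma \ref{lem-second}, it is enough to show that $U$ is injective on $\mathcal Z'$. Let $0\ne g\in\mathcal Z'$ with $Ug=0$, so that $\Theta^{\ell-1}g=g$. By \eqref{theta}, $\fil\Theta^2g=\frac\ell2+4+i(\ell-1)$ with $i\le2$. If $i=1$ or $2$, the next $\ell-3$ applications of $\Theta$ all raise the filtration, which is impossible. So the least index of $\Theta^2g$ is at most $\ell+4$. But its indices are positive, congruent to $\ell$ modulo $12$, and different from $\ell$. As $\ell<12$, this is a contradiction. Thus $\Psi$ has finite order $t$ on $\bar\Lambda_0$.

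There is an $N>0$ with $\ell^2\nmid N$ such that $a(H_1,N)$ is a unit. Otherwise $\bar H_1$ would be the $\ell^2$th power of a form with least index $-1$ and filtration less than $3/2$, contrary to Lemma \ref{lem-val}. By \eqref{dual}, the form $y=U^2G_N\in\Lambda_0$ has $a(\bar y,1)\ne0$. Since $U\mathcal G\equiv0\pmod\ell$, we have $\ell\mid N$.

For every multiple $k$ of $t$ it follows that $v(a(G_N,\ell^{2k+2}))=k$, that is, $v(d_{k+1})=2k+1$. By \eqref{error} with $\delta=0$, this gives $e_\ell(2k+1)=2k+1$ for all such $k$. On the other hand, suppose that $e_\ell(k)>k$ for some $k$. Then $D_k/\ell$ is integral, and $s(D_k/\ell)<4$ by \eqref{s-easy} and \eqref{sD}. So $e_\ell(k+1)>k+1$ by \eqref{gain}, and the strict inequality persists for all larger $k$. This contradiction proves (i).

Now let $\ell\ge13$. For $\ell\nmid N$, the numbers $d_j$ with $j\ge k$ are divisible by $\ell^{e_\ell(2k)}$. If $\delta=1$, this is immediate from \eqref{error}. If $\delta=-1$, successive differences in \eqref{error} give it for $d_j+d_{j+1}$, and we use $d_j\to0$. By \eqref{dual} we obtain
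\begin{equation}\label{upper}
e_\ell(2k)\le j+v\big(a(U^{2j-1}G,\ell)\big)\qquad(j\ge k\ge1,\ G\in\mathcal G).
\end{equation}

Since $\ell>12$, the reduction $x_0$ of $\eta(\ell z)h_1$ lies in $\mathcal Z$, and $a(x_0,\ell)=-8$ by \eqref{h1}. Lemma \ref{lem-onto} and \eqref{upper} give $e_\ell(2)\le1$. So $e_\ell(1)=e_\ell(2)=1$.

Suppose that $U^2$ is injective on $\mathcal Z$. Then for each $k$ some $U^{2k-1}G$ with $G\in\mathcal G$ reduces to $x_0$. Hence $k\le e_\ell(2k-1)\le e_\ell(2k)\le k$. By Lemma \ref{lem-ker}(i) this proves (iii), and it proves (ii) in this case.

Suppose that $U^2$ is not injective. By Lemma \ref{lem-ker}(i), $\mathcal Z=\mathcal Z_0\oplus\mathcal Z_1$, where $U^2$ is bijective on $\mathcal Z_1$ and is a single nilpotent Jordan block on $\mathcal Z_0$, of size $d\ge1$. Let $j=m(d+1)+i$ with $m\ge0$ and $1\le i\le d$. We claim that there is $G\in\mathcal G$ such that
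\[
g:=\ell^{-m}U^{2j-1}G\in\Lambda_1,\qquad\bar g\sim g_*.
\]
For $m=0$ this follows from Lemma \ref{lem-onto}. Assume it for $j$, and put $j'=j+d+1$. By Lemma \ref{lem-ker}(ii), the $\mathcal Z_0$-component of the reduction of $U^4g/\ell$ generates the Jordan block. Therefore
\[
\ell^{-m-1}U^{2j'-1}G=U^{2d+2}g/\ell\in\Lambda_1
\]
reduces to $\kappa g_*+x$ with $\kappa\ne0$ and $x\in\mathcal Z_1$. By Lemma \ref{lem-onto} there is $G'\in\mathcal G$ with $U^{2j'-1}\bar G'=x$. Then $G-\ell^{m+1}G'$ proves the claim for $j'$.

As $a(g_*,\ell)\ne0$, \eqref{upper} gives $e_\ell(2n)\le j+\lfloor j/(d+1)\rfloor$ whenever $j\ge n$ and $d+1\nmid j$. We take $j=n$, or $j=n+1$ if $d+1\mid n$, and get $e_\ell(2n)\le\frac32n+1$. With $n=\lceil k/2\rceil$ this gives $e_\ell(k)\le\frac34k+\frac74$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The congruences follow from Theorem \ref{thm1} and \eqref{rel}. For exactness it is enough, by \eqref{rel}, to find an odd $n\equiv b\pmod{\ell^j}$ with $v(c(n))=m$.

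If $\ell^j\mid12b-1$, we pass to a subclass on which $v(12n-1)$ is constant and odd. So we may assume that $12b-1=\ell^tN_0$ with $t<j$ and $\ell\nmid N_0$. The odd $n$ in the class then correspond to one class of indices of $U^tF$ modulo $24\ell^{j-t}$.

Let $C$ be the set of $N$ with $\leg N\ell=\leg{N_0}\ell$. By Lemma \ref{lem-sq}, it suffices to find a form $X$ modulo $\ell$ that does not vanish on $C$ and agrees there with a unit multiple of $\ell^{-m}U^tF$. Note that if $X$ vanishes on $C$, then $\Theta^{(\ell+1)/2}X\sim\Theta X$.

Suppose that $t=0$, or that $t$ is even and $\leg{-N_0}\ell=-1$. Then $X=\bar F$ works, by \eqref{hecke} and \eqref{simple}.

Suppose that $t$ is odd. Take $X=U\bar F=\pm U^t\bar F$. It is nonzero by \eqref{simple}, and its filtration is $\ell/2+1$ by Lemmas \ref{lem-val} and \ref{lem-fil}(i). So each of the first $\ell-1$ applications of $\Theta$ raises the filtration, and $X$ does not vanish on $C$.

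Finally, let $t=2k>0$ and $\leg{-N_0}\ell=1$. Let $X$ be the reduction of $\ell^{-m}U^{2k}(F-\Phi)$, and recall that $U^{2k}\Phi$ vanishes on $C$. Outside the excluded case, $X\ne0$ by Theorem \ref{thm2}. Also $X$ is cuspidal, and $UX=0$ by Theorem \ref{thm1}.

We have $\fil X=\frac32+i(\ell-1)$ with $1\le i\le(\ell+1)/2$. For $\ell=7,11$ the upper bound follows from \eqref{sD}. For $\ell\ge13$ it holds because $X\sim\Theta^{(\ell-1)/2}\bar H_k$ by \eqref{error}. If $X$ vanished on $C$, we would have $\Theta^{(\ell-1)/2}X\sim X$. This contradicts Lemma \ref{lem-fil}(ii) with $w_0=3/2$.
\end{proof}

\section{Appendix}
We prove the two identities quoted above. For $j=0$, the first is the familiar formula for the Hecke operator $T(\ell^2)$.

\begin{lemma}\label{lem-trace}
Let $G=\eta^rf$ be a level one form of weight $w$, and put $Y=\leg{3r}\ell\chi G+\ell^{w-1/2}V^2G$. Then for every $j\ge0$,
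\[
E^jY+(-1)^j\ell^{3/2-w-j}\,U(E^j\,UG)
\]
is a level one form of weight $w+2j$.
\end{lemma}
\begin{proof}
Let $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, $G^S=\eta^r(f|S)$ and $\zeta=e^{-\pi i/4}$. We have
\[
(UG)\Big(\frac{-1}{\ell z}\Big)=\frac1\ell\sum_{t=0}^{\ell-1}G\Big(\frac{24t}\ell-\frac1{\ell^2z}\Big).
\]
For $t\ne0$ choose $t'$ with $576tt'\equiv-1\pmod\ell$. The argument of $G$ is then $\gamma(z+24t'/\ell)$, where $\gamma=\left(\begin{smallmatrix}24t&*\\ \ell&-24t'\end{smallmatrix}\right)\in\mathrm{SL}_2(\Z)$. This matrix is congruent to $S$ modulo $2$, and its eta multiplier is $\leg{-24t'}\ell\zeta^\ell$. Evaluating the quadratic Gauss sum over $t'$, we obtain
\begin{equation}\label{fricke}
(UG)\Big(\frac{-1}{\ell z}\Big)=\zeta^rz^w\ell^{w-1/2}\Big(\leg{3r}\ell\chi G^S+\ell^{w-1/2}V^2G^S\Big).
\end{equation}
This is valid for every form $f$ of the given weight on $\Gamma(2)$.

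Put $\psi_G(z)=\eta(z)^{-r}(E^jUG)(z/\ell)$. It is a form on $\Gamma^0(\ell)\cap\Gamma(2)$, and it depends $S_3$-equivariantly on $f$. So its trace to $\Gamma(2)$ lies in $\mathcal M_{w-r/2+2j}(1)$. By \eqref{fricke} and $E(-1/(\ell z))=-\ell z^2E(z)$, this trace equals
\[
\sum_{t=0}^{\ell-1}\psi_G(z+24t)+\psi_{G^S}|S=\eta^{-r}\big(\ell\,U(E^jUG)+(-\ell)^j\ell^{w-1/2}E^jY\big).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-frob}
If $y\in\oM_{\ell-1/2}(1)$, then $[y]^{\ell^2}\sim B^{(\ell-1)(2\ell-1)/2}[y]$.
\end{lemma}
\begin{proof}
Euler's expansion $\eta=\sum_{n\ge1}\leg{12}nq^{n^2/12}$ gives $\Theta^{(\ell-1)/2}\eta\sim\eta-\epsilon\eta^{\ell^2}$ modulo $\ell$. Formula \eqref{theta} does not depend on the trace condition, so it applies to $\eta$. Comparing classes in weight $\ell^2/2$, we get
\begin{equation}\label{BD}
B^{(\ell-1)/2}\sim\Delta^{(\ell^2-1)/24}\pmod A.
\end{equation}

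Write $y=\eta f$, where $f$ has weight $\ell-1$. Every supersingular curve has a Weierstrass model over $\mathbb F_{\ell^2}$ on which Frobenius is multiplication by $-\ell$. Its $2$-torsion points and the abscissas of its $3$-torsion points are then rational. So at this model $f$ takes values in $\mathbb F_{\ell^2}$, and $\Delta$ is both a square and a cube there \cite[\S5.3]{Se1}. Hence the forms $f^{\ell^2}$ and $\Delta^{(\ell-1)(\ell^2-1)/12}f$, which have the same weight, agree at all zeros of $A$. Thus $[y]^{\ell^2}=\Delta^{(2\ell-1)(\ell^2-1)/24}[y]$, and \eqref{BD} completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} S. Ahlgren and M. Boylan, Arithmetic properties of the partition function, Invent. Math. 153 (2003), 487--502.
\bibitem{ABL} S. Ahlgren, K. Bringmann and J. Lovejoy, $\ell$-adic properties of smallest parts functions, Adv. Math. 228 (2011), 629--645.
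\bibitem{An} G. E. Andrews, The number of smallest parts in the partitions of $n$, J. Reine Angew. Math. 624 (2008), 133--142.
\bibitem{ADY} G. E. Andrews, A. Dixit and A. J. Yee, Partitions associated with the Ramanujan/Watson mock theta functions $\omega(q)$, $\nu(q)$ and $\phi(q)$, Res. Number Theory 1 (2015), Art. 19.
\bibitem{Bu} K. Buzzard, Analytic continuation of overconvergent eigenforms, J. Amer. Math. Soc. 16 (2003), 29--55.
\bibitem{FKO} A. Folsom, Z. A. Kent and K. Ono, $\ell$-adic properties of the partition function (with an appendix by N. Ramsey), Adv. Math. 229 (2012), 1586--1609.
\bibitem{Ga} F. G. Garvan, Congruences for Andrews' spt-function modulo powers of 5, 7 and 13, Trans. Amer. Math. Soc. 364 (2012), 4847--4873.
\bibitem{GJ} F. G. Garvan and C. Jennings-Shaffer, Exotic Bailey--Slater spt-functions II, Adv. Math. 299 (2016), 605--639.
\bibitem{Gu} P. Guerzhoy, Congruences for traces of singular moduli and Hurwitz--Kronecker class numbers, arXiv:2602.19544.
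\bibitem{Ka1} N. M. Katz, $p$-adic properties of modular schemes and modular forms, Lecture Notes in Math. 350 (1973), 69--190.
\bibitem{Ka2} N. M. Katz, Higher congruences between modular forms, Ann. of Math. 101 (1975), 332--367.
\bibitem{Ka3} N. M. Katz, A result on modular forms in characteristic $p$, Lecture Notes in Math. 601 (1977), 53--61.
\bibitem{Mao} R. Mao, Congruences for the smallest parts function associated with $\omega(q)$; see the bibliography of \cite{W1}.
\bibitem{Ra} C.-S. Radu, A proof of Subbarao's conjecture, J. Reine Angew. Math. 672 (2012), 161--175.
\bibitem{Se1} J.-P. Serre, Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques, Invent. Math. 15 (1972), 259--331.
\bibitem{Se2} J.-P. Serre, Formes modulaires et fonctions z\^eta $p$-adiques, Lecture Notes in Math. 350 (1973), 191--268.
\bibitem{Sm} N. A. Smoot, A single-variable proof of the omega SPT congruence family over powers of 5, arXiv:2004.03944.
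\bibitem{WY} L. Wang and Y. Yang, The smallest parts function associated with $\omega(q)$, arXiv:1812.00379.
\bibitem{W1} W. Wang, $\ell$-adic properties of modular forms of half-integral weight with eta-quotient multipliers, arXiv:2611.36247.
\bibitem{W2} W. Wang, A classification of simple congruences for modular and mock modular forms of weights $1/2$ and $3/2$, arXiv:2612.08983.
\bibitem{W3} W. Wang, Divisibility of Fourier coefficients and the $U_p$-operator on weakly holomorphic modular forms, arXiv:2612.46162.
\bibitem{Za} D. Zagier, Traces of singular moduli, in: Motives, Polylogarithms and Hodge Theory, Part I, Int. Press, 2002, 211--244.
\end{thebibliography}
\end{document}
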